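\documentclass[english,onecolumn]{IEEEtran}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{thm}{Theorem}

\begin{document}

\title{A Short Proof of the Undecidability of\\ Partially Fixed-Size Network Coding}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Suppose that some messages and edges of a network have prescribed alphabet sizes, while the others share one size that the code designer may choose. Li proved that the solvability of such a network is undecidable. We give a short proof by a direct reduction from periodic tiling. The network has four messages, and stores the tiling in ternary edges that act as tristate buffers. Its analysis needs only the pigeonhole principle.
\end{abstract}

\section{Introduction}

In network coding \cite{acly}, a node may send arbitrary functions of what it receives, and a network is solvable if these functions can be chosen so that every receiver recovers the messages it wants. For a given alphabet size, solvability is NP-hard, but it can be decided by exhaustive search \cite{thesis}. Li \cite{fixed} showed that it is undecidable for \emph{partially fixed-size networks}, in which some alphabet sizes are given and the others equal a free parameter $k$.

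The proof in \cite{fixed} builds a memory array out of XOR gates and crossbar switches. It constrains the array with multistate buffers and with set, equality and OR checkers, used in conditional form. This expresses a coloring problem on tori, whose undecidability is imported from \cite{affine}, where it is derived from periodic tiling. Li \cite{general} later proved the stronger result that no fixed sizes are needed.\footnote{There one asks for $k\ge2$. In the present model, this can be forced by sending one more binary message over an edge of size $k$.} That proof extracts an abelian group from a code, represents its automorphisms by subnetworks, and reduces from the uniform word problem for finite groups. Related undecidability results concern entropic matroids \cite{ky}, and information inequalities and index coding rates \cite{chen}.

In this paper, we prove the theorem of \cite{fixed} in one step from the undecidability of periodic tiling \cite{gk}, which is the only result we quote. No XOR gates, switches, entropies, group labelings or intermediate coloring problem are needed. The network has polynomial size, whereas the one in \cite{fixed} has exponentially many switches.

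The new idea is to let a single binary message $U$ both \emph{enable} a buffer and \emph{shift its address}. A ternary edge that must reveal $U$ has room for a second bit $M$ for at most one value of $U$. So if we force it to carry $M$ when $U=0$, it cannot carry $M$ at the same address when $U=1$. Because of the shift, these two events occur at neighboring cells of a grid. This exclusion is enough to enforce the matching rules of the tiles, and we never have to determine what function an edge computes.

Several ingredients come from earlier work. Starting from periodic tiling and forming the grid as a product of cycles are ideas of \cite{affine,fixed}. The counting argument for a ternary edge is the one behind the tristate buffer of \cite{fixed}. Receivers express disjunctions in both papers, and already in the NP-hardness reductions of \cite{ll}. Pairwise exclusions similar to our (D3) below also appear in work on translational tilings \cite[Sec.~4.1]{ys}.

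\subsection*{Notations}

The alphabet of size $s$ is $\{0,\ldots,s-1\}$. Messages and signals are written in upper case, and their values in lower case.

\section{Problem Formulation}

We use the model of \cite{fixed}. A partially fixed-size network consists of a finite directed acyclic graph without parallel edges, and finitely many messages. Each node $v$ holds a set $A_v$ of messages and wants a set $B_v$ of messages. Each message and each edge has a \emph{size}, which is either a positive integer or the symbol $k$.

Once $k$ is given a positive integer value, the messages are independent and uniform over the alphabets of their sizes. A coding scheme makes each edge $(u,v)$ carry a symbol from the alphabet of its size. This symbol is an arbitrary function of the messages in $A_u$ and the symbols entering $u$. The network is \emph{solvable} if, for some $k\ge1$ and some coding scheme, the symbols entering each node $v$ determine the messages in $B_v$. Every tuple of message values has positive probability, so decoding almost surely is the same as decoding always.

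\begin{thm}\label{thm:main}
No algorithm decides whether a given partially fixed-size network is solvable. This holds even for networks with four messages, of sizes $k,k,2,2$, in which every edge has size $2$, $3$ or $k$.
\end{thm}

\section{Buffers and Tilings}

\subsection{Periodic Tiling}

Let $T$ be a finite set of Wang tiles, that is, unit squares with colored sides. Call $(a,b,c)\in T^3$ \emph{legal} if the right side of $a$ has the color of the left side of $b$, and the top of $a$ has the color of the bottom of $c$. A \emph{tiling} is a map $\tau:\mathbb{Z}^2\to T$ such that
\[
\big(\tau(i,j),\ \tau(i+1,j),\ \tau(i,j+1)\big)
\]
is legal for all $i,j$. It is \emph{periodic}, with period $p\ge1$, if $\tau(i+p,j)=\tau(i,j+p)=\tau(i,j)$ for all $i,j$.

\begin{thm}[Gurevich and Koryakov \cite{gk}]\label{thm:gk}
No algorithm decides whether a given finite set of Wang tiles has a periodic tiling.
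\end{thm}

We may assume $|T|\ge3$, since we can add tiles whose sides match nothing.

\subsection{Signals and Demands}\label{sec:signals}

We will describe the network by a list of variables and demands. A \emph{variable} is a message or a signal. A \emph{signal} has a size and a set of earlier variables as its inputs. A \emph{demand} asks for a message to be decoded from a set of variables, also called its inputs. A \emph{code} chooses $k$ and makes each signal a function of its inputs, with values in the alphabet of its size, so that all demands are met.

To turn such a list into a graph, take a node $v_W$ for each variable $W$.
\begin{itemize}
\item If $W$ is a message, then $v_W$ holds $W$.
\item If $W$ is a signal, add an encoder node $e_W$ and an edge $(e_W,v_W)$ of the size of $W$.
\item For each demand, add a receiver node that wants the demanded message.
\item For each input $W$ of a signal or demand, add an edge of the size of $W$ from $v_W$ to the corresponding encoder or receiver.
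\end{itemize}
No other messages are held or wanted. This network is solvable if and only if the list has a code. Indeed, a code gives a solution in which each $v_W$ forwards $W$. Conversely, given a solution, define each signal $W$ to be the symbol on $(e_W,v_W)$. For every variable $W$, the node $v_W$ sees only $W$, so whatever it sends is a function of $W$. Hence each signal and each demanded message is a function of its listed inputs.

\subsection{The Network}

The messages are $X,Y$ of size $k$, and $U,M$ of size $2$. There are two signals of size $k$, namely $X'$ with inputs $X,U$, and $Y'$ with inputs $Y,U$.

All other signals have size $3$ and are called \emph{buffers}. The inputs of a buffer are $U$, $M$ and the variables in its \emph{address}. There are three \emph{tile buffers} $P_t,Q_t,R_t$ for each $t\in T$, and one more buffer $F$:
\[
\begin{array}{c|cccc}
\text{buffer} & P_t & Q_t & R_t & F\\ \hline
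\text{address} & (X,Y) & (X',Y) & (X,Y') & \text{empty}
\end{array}
\]
The demands are as follows.
\begin{itemize}
\item[(D1)] Decode $X$ from $X',U$. Decode $Y$ from $Y',U$.
\item[(D2)] For each buffer $Z$, decode $U$ from $Z$ and its address.
\item[(D3)] For any two tile buffers $Z,Z'$ with different subscripts, decode $M$ from $F,Z,Z'$.
\item[(D4)] For each illegal triple $(a,b,c)$, decode $M$ from the set of all tile buffers other than $P_a,Q_b,R_c$.
\end{itemize}
The resulting network is computable from $T$, has $O(|T|^3)$ nodes, and has the sizes stated in Theorem~\ref{thm:main}. We show that it has a code if and only if $T$ has a periodic tiling.

\subsection{From a Tiling to a Code}

Let $\tau$ be a periodic tiling, and let $k$ be a period. Put
\[
X'=(X+U)\bmod k,\qquad Y'=(Y+U)\bmod k.
\]
This meets (D1). Each buffer will either be \emph{on} and send $M$, or be \emph{off} and send the symbol $2$. Say that a tile buffer \emph{matches} if its subscript is the tile that $\tau$ places at its address. We use the following rule.
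\begin{itemize}
\item When $U=0$, $F$ and the matching buffers are off, and all other buffers are on.
\item When $U=1$, $F$ and the matching buffers are on, and all other buffers are off.
\end{itemize}
At any given address, a buffer is off for exactly one value of $U$. So the address and the symbol sent determine $U$, and (D2) is met. For (D3) and (D4), it suffices that some input is on, since the receiver can then output any received symbol other than $2$.

If $U=0$, all tile buffers have address $(X,Y)$. Those that are off are therefore the three with subscript $\tau(X,Y)$. A demand (D3) involves two different subscripts, and a demand (D4) has $3|T|-3>3$ inputs, so each has an input that is on.

If $U=1$, then $F$ is on, which meets (D3). The buffers $P_a,Q_b,R_c$ are on for the legal triple
\[
(a,b,c)=\big(\tau(X,Y),\ \tau(X+1,Y),\ \tau(X,Y+1)\big).
\]
An illegal triple differs from this one in some coordinate, so its demand (D4) has one of these three buffers as an input.

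\subsection{From a Code to a Tiling, and Undecidability}

Now take an arbitrary code. A \emph{state} is a value $(x,y,u)$ of $(X,Y,U)$. The state determines all addresses. Say that a buffer is \emph{on} at a state if it takes different values there for $M=0$ and $M=1$, and \emph{off} otherwise. We use two observations.
\begin{itemize}
\item[(i)] \emph{At every state, each demand (D3) or (D4) has an input that is on.} Otherwise its inputs would be the same for $M=0$ and $M=1$.
\item[(ii)] \emph{If a buffer has the same address at a state with $u=0$ and at a state with $u=1$, it is not on at both.} By (D2), its sets of values at the two states are disjoint. Being on at both would therefore take four symbols, and it has only three.
\end{itemize}

\emph{The tiles.} Whether $F$ is on depends only on $u$, and by (ii) it is off for some $u$. Exchanging the names of the two values of $U$ gives another code, so we may assume that $F$ is off when $u=0$. By (i) applied to (D3), all tile buffers that are off at $(x,y,0)$ have the same subscript. Call it $\sigma(x,y)$, choosing any tile if none is off. Thus
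\begin{equation}\label{eq:on}
P_t,\ Q_t,\ R_t\ \text{ are on at $(x,y,0)$ for every } t\ne\sigma(x,y).
\end{equation}

\emph{The grid.} Write $X'=\pi_U(X)$ and $Y'=\rho_U(Y)$. By (D1), the maps $\pi_0,\pi_1,\rho_0,\rho_1$ are injective, so they are permutations of $\{0,\ldots,k-1\}$. Put $\alpha=\pi_0^{-1}\circ\pi_1$ and $\beta=\rho_0^{-1}\circ\rho_1$. The address of a tile buffer at $(x,y,1)$ is then also its address at a state with $u=0$:
\[
\begin{array}{c|c|c}
\text{buffer} & \text{address at }(x,y,1) & \text{state with the same address}\\ \hline
P_t & (x,y) & (x,y,0)\\
Q_t & (\pi_1(x),y) & (\alpha(x),y,0)\\
R_t & (x,\rho_1(y)) & (x,\beta(y),0)
\end{array}
\]

\emph{The matching rules.} Apply \eqref{eq:on} at the three states in the last column. By (ii), every tile buffer is off at $(x,y,1)$ except possibly $P_a,Q_b,R_c$, where
\[
(a,b,c)=\big(\sigma(x,y),\ \sigma(\alpha(x),y),\ \sigma(x,\beta(y))\big).
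\]
If this triple were illegal, all inputs of its demand (D4) would be off, contrary to (i). So it is legal for all $x,y$, and
\[
\tau(i,j)=\sigma\big(\alpha^i(0),\beta^j(0)\big),\qquad (i,j)\in\mathbb{Z}^2,
\]
is a tiling. It has period $k!$, because $\alpha$ and $\beta$ are permutations of a set of size $k$.

The network is therefore solvable exactly when $T$ has a periodic tiling, and Theorem~\ref{thm:main} follows from Theorem~\ref{thm:gk}.\hfill$\blacksquare$

\section{Future Work}

Observation (ii) needs an edge whose size is smaller than that of $(U,M)$, and our code needs that size to be larger than that of $U$. The argument therefore does not recover the stronger theorem of \cite{general}, in which all sizes equal $k$. It would be interesting to find an equally direct proof of that theorem, or of the case where only the sizes $2$ and $k$ occur.

\end{document}
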